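\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{parskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\def\fS{\mathfrak{S}}
\def\cS{\mathcal{S}}
\def\WH{W\!H}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ind}{Ind}

\title[Sharp stability and descents]{Sharp stability for the rank-selected
homology of the partition lattice by counting descents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Patricia Hersh and Sheila Sundaram
that the rank-selected homology and rank-selected Whitney homology of the
partition lattice are uniformly representation stable, with sharp bound
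$4\max S-|S|+1$ for the rank set $S$. The proof uses no homology basis,
Young symmetrizer or plethysm. Counting orbits of chains reduces both the
bound and its sharpness to one question: which descent sets can a word with a
given number of zeros have?
\end{abstract}

\maketitle

\section{Introduction}

Write $\Pi_n$ for the lattice of set partitions of $[n]=\{1,\dots,n\}$, in
which one moves up by merging blocks. The symmetric group $\fS_n$ acts on
$\Pi_n$. For each set $S$ of ranks it therefore acts on the rank-selected
homology $\beta_S(\Pi_n)$ and on the rank-selected Whitney homology
$\WH_S(\Pi_n)$.

The purpose of this paper is to give a short proof of the following result on
the representation stability of these modules, in the sense of Church and
Farb \cite{CF}.

\begin{thm}[Hersh--Sundaram \cite{HS}]\label{main}
Let $S$ be a nonempty finite set of positive integers, and let
$N=4\max S-|S|+1$. Then each of the sequences $\{\WH_S(\Pi_n)\}$ and
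$\{\beta_S(\Pi_n)\}$
\begin{enumerate}
\item stabilizes sharply at $n=N$, and
\item is uniformly representation stable with stable range $n\ge N$.
\end{enumerate}
\end{thm}

The modules $\beta_S(\Pi_n)$ were introduced by Stanley \cite{St82}, and
Sundaram \cite{Su} related them to Whitney homology. Hersh and Reiner
\cite{HR} showed that they stabilize by $n=4\max S$. They found the sharp
bound for $S=\{i\}$ and for $S=\{1,\dots,i\}$, and they conjectured the
general formula \cite[Conjecture 11.3]{HR}.

The only earlier proof of that conjecture known to us is the one in
\cite{HS}. It begins by constructing a ribbon basis for the rank-selected
homology of any geometric lattice. An induction on block sizes and a
pigeonhole argument then show that Young symmetrizers with a long first row
annihilate every basis vector. Sharpness is proved separately, using ribbon
Specht modules, the Littlewood--Richardson rule and plethysm. The ribbon
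bases answer a question of independent interest, which we do not address.

Our proof keeps the reduction, from \cite{HR,HS}, to set partitions without
singleton blocks. It also uses two observations from \cite{HS}: that perfect
matchings are the extremal case, and that the blocks which matter are those
of size two whose letters both lie in the first row of a tableau, called
swappable pairs there. What is new is Lemma~\ref{key}, which says exactly how
many blocks of size two can be permuted while a nonzero homology class stays
fixed. One direction of this lemma, together with an inequality for a single
block, gives the bound. The other direction gives its sharpness.

The tools behind the lemma are classical. Invariants of smaller symmetric
groups are used to measure first rows in \cite{CEF}, in the equivalent form
of coinvariants. Invariants in $\beta_S(\Pi_n)$ are studied through orbits of
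chains in \cite{St82,He,HH}. For the full symmetric group these orbits are
intricate. We need only a small subgroup, and its orbits are just the chains
of another poset.

\begin{ex}
Let $S=\{1,2\}$ and $x=12|34$. The homology of the open interval below $x$ is
spanned by $v=(12|3|4)-(1|2|34)$. Exchanging the two blocks of $x$ negates
$v$. On the other hand, every permutation of $J=\{1,2,3\}$ that preserves $x$
fixes $v$. In the proof of Lemma~\ref{key}, these two facts correspond to the
word $0\,0$ having no descent and the word $4\,0$ having one. The four letters
of $x$ and the three letters of $J$ add up to the sharp bound $N=7$.
\end{ex}

Section~\ref{background} states the standard facts that we use.
Section~\ref{generalities} expresses the sharp bound in terms of fixed
vectors, and Section~\ref{intervals} proves Lemma~\ref{key}.
Theorem~\ref{main} is deduced in Section~\ref{stability}, and
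Section~\ref{finer} records a finer bound that comes from the same argument.

The following conventions hold throughout.
\begin{enumerate}
\item Posets are finite, bounded and graded. The \emph{nontrivial ranks} are
those other than the ranks of $\hat0$ and $\hat1$.
\item Homology is reduced. Homology and representations are over $\mathbb C$,
and $V^G$ denotes the space of $G$-fixed vectors in $V$.
\item For $J\subseteq[k]$, the subgroup $\fS_J\subseteq\fS_k$ consists of the
permutations fixing every letter outside $J$.
\item We put $m=\max S$ and $T=S\setminus\{m\}$, so that
\[N=4m-|T|\ge 3m+1.\]
\end{enumerate}

\section{Definitions and background}\label{background}

\subsection{Background on rank selection}

Let a group $G$ act on a poset $P$, and let $U$ be a set of nontrivial ranks.
Let $\alpha_U(P)$ be the permutation module on the chains with rank set $U$,
and define the virtual module
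\begin{equation}\label{beta}
\beta_U(P)=\sum_{R\subseteq U}(-1)^{|U\setminus R|}\alpha_R(P).
\end{equation}
Let $P^U$ be the set of elements with rank in $U$. If $P$ is an interval in a
partition lattice, then the order complex of $P^U$ has homology only in its
top degree $|U|-1$, by shellability \cite{Bj}. This homology affords
$\beta_U(P)$ \cite[Theorem 1.2]{St82}, and we identify the two. In particular,
$\beta_\emptyset(P)$ is the trivial module.

A set partition $x$ has rank $\sum_{B\in x}(|B|-1)$. Hence at most
$2\rank(x)$ letters lie in its nonsingleton blocks. The \emph{rank-selected
Whitney homology} is
\[
\WH_S(\Pi_n)=\bigoplus_{x\in\Pi_n,\ \rank(x)=m}H_x,
\qquad\text{where } H_x=\beta_T([\hat0,x]).
\]
A permutation $g$ carries $H_x$ to $H_{gx}$.

The module $\beta_S(\Pi_n)$ is defined for $n\ge m+2$, and so for all
$n\ge N-1$. It satisfies Sundaram's identity \cite[Proposition 1.9]{Su}:
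\begin{equation}\label{sundaram}
\beta_S(\Pi_n)=\WH_S(\Pi_n)-\beta_T(\Pi_n).
\end{equation}
Indeed, the terms of \eqref{beta} with $m\in R$ sum to $\WH_S(\Pi_n)$ once
chains are sorted by their top element, and the others sum to
$-\beta_T(\Pi_n)$.

\subsection{Background on edge labelings}

An \emph{R-labeling} of $P$ assigns integers to the cover relations so that
every interval has exactly one maximal chain whose labels, read upward, weakly
increase. The \emph{descent set} of a word $w_1w_2\cdots$ is
$\{i:w_i>w_{i+1}\}$.

\begin{prop}[{\cite[Theorem 2.7]{Bj}, \cite[Theorem 3.14.2]{EC1}}]
\label{descents}
If $P$ has an R-labeling, then $\dim\beta_U(P)$ is the number of maximal
chains of $P$ whose label word has descent set $U$.
\end{prop}

\begin{proof}
Filling each gap with its increasing chain is a bijection from the chains
with rank set $R$ to the maximal chains with descent set contained in $R$.
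Now apply inclusion-exclusion.
\end{proof}

\subsection{Background on stability}

Let $\cS^\lambda$ be the irreducible module indexed by the integer partition
$\lambda$. For an $\fS_n$-module $V_n$ and an integer partition $\nu$, let
$c_\nu(V_n)$ be the multiplicity of $\cS^{(n-|\nu|,\nu)}$ in $V_n$, taken to
be $0$ if $n-|\nu|<\nu_1$. The sequence $\{V_n\}$ \emph{stabilizes at} $n_0$
if every $c_\nu(V_n)$ is constant for $n\ge n_0$. It does so \emph{sharply} if
$n_0$ is the least such integer.

Suppose we are also given $\fS_n$-equivariant maps $\phi_n:V_n\to V_{n+1}$.
The sequence is \emph{uniformly representation stable with stable range
$n\ge n_0$} \cite{CF} if it stabilizes at $n_0$ and, for every $n\ge n_0$, the
map $\phi_n$ is injective and the $\fS_{n+1}$-translates of its image span
$V_{n+1}$. In Theorem~\ref{main}, $\phi_n$ is induced by the embedding
$\Pi_n\to\Pi_{n+1}$ that adds the block $\{n+1\}$.

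\section{Generalities on sharp bounds and fixed vectors}\label{generalities}

For an $\fS_k$-module $W$, let
$M_n(W)=\Ind_{\fS_k\times\fS_{n-k}}^{\fS_n}(W\otimes\mathbf 1)$ if $n\ge k$,
and let $M_n(W)=0$ otherwise. The next lemma restates
\cite[Lemma 2.2]{HR}, which refines a result of Hemmer \cite{Hem}, in terms of
fixed vectors.

\begin{lem}\label{pieri}
Let $W_k$ be an $\fS_k$-module for each of finitely many $k$, not all zero.
Then $\{\bigoplus_kM_n(W_k)\}$ stabilizes sharply at
\[\max\{\,k+|J| : J\subseteq[k],\ W_k^{\fS_J}\ne0\,\}.\]
\end{lem}

\begin{proof}
By Pieri's rule, $c_\nu(M_n(\cS^\lambda))$ equals $1$ if
\[n-|\nu|\ge\lambda_1\ge\nu_1\ge\lambda_2\ge\nu_2\ge\cdots,\]
and equals $0$ otherwise. So these multiplicities weakly increase with $n$,
and the last increase occurs for $\nu=\lambda$, at $n=|\lambda|+\lambda_1$.
Increases cannot cancel in a direct sum, so the sharp bound is the largest
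$k+\lambda_1$ with $\cS^\lambda$ occurring in $W_k$. Finally, by the branching
rule, $\cS^\lambda$ has a nonzero $\fS_J$-fixed vector if and only if
$|J|\le\lambda_1$.
\end{proof}

\begin{defn}
Let $x\in\Pi_k$ have rank $m$ and no singleton blocks, and let
$J\subseteq[k]$. Write $G_{x,J}$ for the stabilizer of $x$ in $\fS_J$. The
pair $(x,J)$ is \emph{admissible} if $G_{x,J}$ fixes a nonzero vector of
$H_x$. Its \emph{weight} is $k+|J|$.
\end{defn}

\begin{prop}\label{reduction}
If admissible pairs exist, then $\{\WH_S(\Pi_n)\}$ stabilizes sharply at the
largest weight of an admissible pair.
\end{prop}

\begin{proof}
Let $W_k=\bigoplus H_x$, summed over the $x\in\Pi_k$ of rank $m$ with no
singleton blocks. Sorting the elements of rank $m$ in $\Pi_n$ by the union of
their nonsingleton blocks gives
\[\WH_S(\Pi_n)\cong\bigoplus_{k\le 2m}M_n(W_k).\]
If $\fS_J$ fixes a vector of $W_k$, then $G_{x,J}$ fixes its component in
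$H_x$. Conversely, suppose $G_{x,J}$ fixes a nonzero $v\in H_x$. Then $\fS_J$
fixes $\sum_{g\in\fS_J/G_{x,J}}gv$, which is nonzero because its terms lie in
different summands. Thus $W_k^{\fS_J}\ne0$ if and only if $(x,J)$ is
admissible for some $x\in\Pi_k$, and Lemma~\ref{pieri} applies.
\end{proof}

\section{Fixed vectors in the rank-selected homology of an interval}
\label{intervals}

\begin{lem}\label{key}
Let $x\in\Pi_k$ have rank $m$, and choose $p\ge0$ blocks of $x$ of size two.
Let $G\subseteq\fS_k$ consist of the permutations that permute the chosen
blocks and fix every letter outside them. Then
\[H_x^G\ne0\quad\text{if and only if}\quad p\le m-|T|.\]
\end{lem}

\begin{proof}
\emph{Step 1: orbits of chains.}
We have $[\hat0,x]\cong B_p\times Q$. Here $B_p$ is the Boolean lattice of
sets of chosen blocks, and $Q$ is the lattice of refinements of the remaining
blocks, which has rank $m-p$. The group $G$ acts on $B_p$ through the full
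symmetric group $\fS_p$, and it acts trivially on $Q$.

A nested sequence of subsets is determined, up to $\fS_p$, by its sequence of
sizes. So the rank-preserving map $(A,z)\mapsto(|A|,z)$ identifies the
$G$-orbits of chains in $B_p\times Q$ with the chains in
\[P=\{0<1<\dots<p\}\times Q.\]
The fixed space of a permutation module has dimension equal to the number of
orbits. Taking $G$-fixed vectors in \eqref{beta} therefore gives
\[\dim H_x^G=\dim\beta_T(P).\]

\emph{Step 2: a labeling of $P$.}
Call the least letter of a block its \emph{leader}. Label a cover relation of
$P$ by $0$ if it raises the first coordinate. If it merges two blocks, label
it by the larger of their leaders, that is, by the letter that stops being a
leader. (On $Q$ this is Gessel's labeling; see \cite{Bj}.)

Every maximal chain of an interval $[(a,z),(a',z')]$ carries the same labels:
$a'-a$ zeros, and one copy of each leader of $z$ that is not a leader of $z'$.
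Every ordering of these labels occurs. To produce a label $i>0$, merge the
current blocks led by $i$ and by $\ell$, where $\ell$ leads the block of $z'$
containing $i$. For the weakly increasing ordering this merge is forced,
because $\ell$ is by then the only leader smaller than $i$ left in that block
of $z'$. Hence we have an R-labeling.

\emph{Step 3: descents.}
By Proposition~\ref{descents} and the first two steps, $H_x^G\ne0$ if and only
if $p$ zeros and $m-p$ distinct positive integers can be arranged into a word
with descent set $T$. A descent cannot begin with a zero, so this requires
$|T|\le m-p$. Conversely, suppose $|T|\le m-p$. Put the $|T|$ largest entries
in the positions of $T$ in decreasing order, and put the other entries in the
other positions in weakly increasing order. Since $T\subseteq[m-1]$, this word
has descent set exactly $T$.
\end{proof}

\section{Stability of $\WH_S(\Pi_n)$ and $\beta_S(\Pi_n)$}\label{stability}

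\subsection{The bound $4\max S-|S|+1$ is attained}

\begin{prop}\label{lower}
There is an admissible pair of weight $N$.
\end{prop}

\begin{proof}
Let $x\in\Pi_{2m}$ have $m$ blocks of size two, and choose $p=m-|T|$ of them.
Let $J$ consist of both letters of each chosen block and one letter of each
other block. An element of $G_{x,J}$ fixes the letters outside $J$, and hence
also their partners in $x$. So $G_{x,J}$ is the group $G$ of Lemma~\ref{key},
and $(x,J)$ is admissible. Its weight is $2m+(m+p)=N$.
\end{proof}

\subsection{The bound $4\max S-|S|+1$ is never exceeded}

\begin{prop}\label{upper}
Every admissible pair $(x,J)$ has weight at most $N$.
\end{prop}

\begin{proof}
Choose all the blocks of $x$ that have size two and lie inside $J$, and let
$p$ be their number. The group $G$ of Lemma~\ref{key} is contained in
$G_{x,J}$, so $p\le m-|T|$. Every other block $B$ of $x$ satisfies
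\begin{equation}\label{block}
|B|+|B\cap J|\le 3(|B|-1),
\end{equation}
since the left side is at most $3$ when $|B|=2$, and at most
$2|B|\le3|B|-3$ when $|B|\ge3$. For a chosen block, the left side exceeds the
right side by $1$. Summing over all blocks gives
\[k+|J|\le 3m+p\le 4m-|T|=N.\qedhere\]
\end{proof}

\subsection{Proof of the Hersh--Sundaram theorem}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Propositions~\ref{reduction}, \ref{lower} and~\ref{upper} show that
$\{\WH_S(\Pi_n)\}$ stabilizes sharply at $N$.

For $\beta_S(\Pi_n)$ we use induction on $|S|$. The sequence
$\{\beta_T(\Pi_n)\}$ stabilizes at $N-1$. This is clear if $T=\emptyset$, and
otherwise its sharp bound is at most $4(m-1)-|T|+1=N-3$. By \eqref{sundaram},
each difference $c_\nu(\WH_S(\Pi_n))-c_\nu(\beta_S(\Pi_n))$ is therefore
constant for $n\ge N-1$. So $\{\beta_S(\Pi_n)\}$ also stabilizes sharply
at $N$.
\end{proof}

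\begin{proof}[Proof of Theorem~\ref{main}(2)]
It remains to check the two conditions on $\phi_n$ for $n\ge N$. Homology in
top degree is a space of cycles, so in both cases $\phi_n$ is an inclusion.

Since $n\ge3m+1\ge2m+2$, every $y\in\Pi_{n+1}$ of rank at most $m+1$ has a
singleton block. Some permutation therefore moves the whole interval
$[\hat0,y]$ into the image of $\Pi_n$. Taking $y$ of rank $m$ gives the
spanning condition for $\WH_S$.

For $\beta_S$, it now suffices to write each cycle $c\in\beta_S(\Pi_{n+1})$ as
a sum of cycles, each supported below a single element of rank $m+1$. The
order complex of $\Pi_{n+1}^{S\cup\{m+1\}}$ has no homology in degree $|S|-1$,
so $c$ is a boundary there:
\[
c=\partial\sum_{\rank(y)=m+1}c_y*y
 =\sum_y(\partial c_y)*y+(-1)^{|S|}\sum_y c_y .
\]
Here $c_y$ is a linear combination of chains below $y$ with rank set $S$, and
$*\,y$ appends $y$ to each chain. No $y$ occurs in $c$. Hence every
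$\partial c_y$ is zero and $c=\pm\sum_yc_y$, as required.
\end{proof}

\section{Finer bounds for the summands of $\WH_S(\Pi_n)$}\label{finer}

Let $\mu$ be an integer partition with all parts at least $2$ and
$\sum_i(\mu_i-1)=m$. Let $\WH_{S,\mu}(\Pi_n)$ be the sum of the $H_x$ over
those $x\in\Pi_n$ whose nonsingleton blocks have sizes $\mu_1,\mu_2,\dots$.
Let $d$ be the number of parts of $\mu$ equal to $2$, and let
$K=\sum_{\mu_i\ge3}(\mu_i-3)$.

\begin{cor}
The sequence $\{\WH_{S,\mu}(\Pi_n)\}$ stabilizes at
\[3m+\min(d,\,m-|T|)-K.\]
\end{cor}

\begin{proof}
The proof of Proposition~\ref{reduction} applies to each $\mu$ separately. In
the proof of Proposition~\ref{upper} we also have $p\le d$, and a block with
$|B|\ge3$ satisfies \eqref{block} with at least $|B|-3$ to spare.
\end{proof}

This recovers the bound $N-K$ of \cite[Section 7]{HS}, and improves on that
bound when $d<m-|T|$.

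\end{document}
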